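\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}\newcommand{\W}{\mathcal W}\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}\newcommand{\diam}{\operatorname{diam}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ubt}[thm]{Uniform Bounds Theorem}
\newtheorem{qat}[thm]{Quasidisk Approximation Theorem}
\newtheorem{mht}[thm]{Mother Hedgehog Theorem}
\newtheorem{sml}[thm]{Smoothing Lemma}
\newtheorem{pbl}[thm]{Pullback Lemma}
\newtheorem{cutl}[thm]{Cut Lemma}
\newtheorem{fart}[thm]{Long Range Theorem}
\newtheorem{call}[thm]{Calibration Lemma}
\newtheorem{covl}[thm]{Covering Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of uniform a priori bounds]{A short proof of the uniform
\emph{a priori} bounds\\ for neutral quadratic polynomials}
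\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dudko and Lyubich proved that the exterior of a quadratic Siegel disk of bounded
type satisfies \emph{a priori} bounds independent of the rotation number. We give
a short proof. Their pseudo-Siegel disks are replaced by explicit polygons through
finite pieces of the critical orbit, and their induction by one inequality
$M\le M/2+C$. We also recover the uniform quasidisks and the Mother Hedgehogs.
\end{abstract}
\maketitle

\section{Introduction}

Since the 1980s it has been known that a quadratic Siegel disk of bounded type is
a quasidisk with the critical point on its boundary. This comes from the
Douady--Ghys surgery \cite{D} and the real bounds of Herman and \'Swi\k{a}tek
\cite{H,Sw}. The dilatation is not uniform: each large partial quotient of the
rotation number opens deep fjords in the disk. Inou and Shishikura \cite{IS}
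obtained uniform bounds when all partial quotients are large. In 2022, Dudko and
Lyubich \cite{DL} obtained them for arbitrary combinatorics.

Most of \cite{DL} is devoted to filling in the fjords, one level after another,
while keeping control of the inner geometry of the resulting disks. The purpose of
this paper is to show that the bounds can be proved without that construction.

\subsection{Results}
Let $f=f_\theta\colon z\mapsto e^{2\pi i\theta}z+z^2$, with $\theta$ of bounded
type, and let $Z$ be its Siegel disk. The linearizing coordinate identifies
$f|\partial Z$ with the rotation by $\theta$. Let $1=q_0<q_1<\dots$ be the closest
return times. A \emph{combinatorial interval} of level $n$ is a short arc
$I=[x,f^{q_n}x]\subset\partial Z$. Let $I_\pm$ be the two adjacent intervals of
the same level, and let $3I=I_-\cup I\cup I_+$. We write $\W_3^+(I)$ for the
extremal width of the family of curves in $\widehat\C\setminus Z$ joining $I$ to
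$\partial Z\setminus 3I$. The next three theorems are due to Dudko and Lyubich.

\begin{ubt}\label{main}
There is an absolute constant $\mathbf K$ such that $\W^+_3(I)\le\mathbf K$ for
every $\theta$ of bounded type and every combinatorial interval $I$.
\end{ubt}

\begin{qat}\label{qd}
For every $\theta$ of bounded type, $\overline Z$ lies in a closed quasidisk of
absolutely bounded dilatation on which $f_\theta$ is injective.
\end{qat}

\begin{mht}\label{mh}
For every irrational $\theta$ there is a full continuum containing $0$ and the
critical point that $f_\theta$ maps homeomorphically onto itself.
\end{mht}

Beyond classical conformal and quasiconformal geometry we use two results, both
also used in \cite{DL}. One is the non-uniform quasidisk theorem quoted above. The
other is the Covering Lemma of Kahn and Lyubich, stated in the Appendix. No
statement of \cite{DL} is used. We do not construct the nested pseudo-Siegel disks
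of that paper.

\subsection{Historical retrospective}
Arguing with very wide curve families goes back to Kahn \cite{K} and
Kahn--Lyubich \cite{KL}; see \cite{Dr} for a recent proof of the Covering Lemma.
The scheme of \cite{DL} has been carried over to Herman rings \cite{Li}, to
quadratic-like maps \cite{DLL}, and to multicritical polynomials \cite{DLZ}.

Our overall plan is that of \cite{DL}. We take from it the ideas of bridging the
fjords, of spreading a degeneration with the Covering Lemma, of showing that wide
families obstruct each other, and of looking for a larger degeneration on a
\emph{deeper} level. Section~\ref{s:cal} is a streamlined form of their
Calibration Lemma. Finding one good place by pigeonhole and pulling it back is the
mechanism of the real bounds \cite{H,Sw}, and our lenses are the Poincar\'e
neighborhoods of \cite{Su}.

The new ingredients are the polygons of Section~\ref{s:prep} and the Cut
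Lemma~\ref{cut}. They take the place of the near-rotation domains, the geometry of
parabolic fjords, the pseudo-Siegel disks, and the Welding, Snake and Snake-Lair
Lemmas of \cite{DL}.

\subsection{Quick outline of the proof}
On each level we join consecutive points of a finite critical orbit by fixed
circular arcs outside $Z$. Let $M$ be the supremum, over all sufficiently deep
levels, of the width in the whole sphere between a side of this polygon and the
sides a bounded distance away. It is finite because $Z$ is a quasidisk.

Somewhere inside the polygon there is a rectangle of definite width. Its pullbacks
appear at every position, and they prevent wide families from passing underneath
the polygon (Section~\ref{s:cuts}). A curve that travels far from a well chosen
side must therefore touch many sides. So the long range width of that side is at
most $\eps M+C_\eps$, and the Covering Lemma transfers this bound to all sides
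(Section~\ref{s:far}).

A long range on a deep level is a short range on a shallower one. This gives
$M\le M/2+C$ (Section~\ref{s:main}). When the two levels are separated by a large
partial quotient, we also have to bridge a fjord, and Section~\ref{s:cal} bounds
the cost of doing so.

\subsection{Main notations and conventions}
\begin{itemize}
\item $C$ is an absolute constant that may change from line to line; $C_a$ depends
only on $a$.
\item $c_0$ is the critical point, and $c_k=c_0+k\theta$ for $k\in\Z$, where
$\partial Z\simeq\R/\Z$. Lengths $|I|$ and distances on $\partial Z$ refer to this
coordinate.
\item $\ell_n=\dist(q_n\theta,\Z)$ and $\ell_{-1}=1$. Recall that
$\ell_{n+2}<\ell_n/2$ and $1/2<q_{n+1}\ell_n<1$. Any $q_{n+1}$ consecutive points
of an orbit cut the circle into arcs of length $\ell_n$ or $\ell_n+\ell_{n+1}$.
\item $B_n(x,r)$ is the closed arc of radius $r\ell_n$ centered at $x$, and
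$Y_n(x,r)$ is the closure of its complement.
\item $\delta=10^{-5}$. Level $n$ is \emph{deep} if $\ell_n\le\delta\ell_0$.
\item $\W(X,X')$ is the width of all curves in the sphere joining $X$ to $X'$.
Properties (W1)--(W4) of widths are listed in the Appendix.
\end{itemize}

\part{Polygons}

\section{Preparation}\label{s:prep}

\subsection{The external coordinate}
Uniformize $\C\setminus\overline Z$ by $\HH/\Z$, where $\HH$ is the upper
half-plane. We lift arcs of $\partial Z$ to $\R=\partial\HH$ without changing
notation, and write $\|I\|$ for Euclidean length there. Thus $\|I\|$ is the
harmonic measure of $I$ seen from $\infty$. We have
\begin{equation}\label{23}
\|I\|\le 2/3\quad\text{if }|I|<\ell_0 .
\end{equation}
Indeed, by the symmetry of $f$, the arc $I-\theta$ has harmonic measure $\|I\|/2$
in the complement of $f^{-1}(\overline Z)$. Hence $\|I-\theta\|\ge\|I\|/2$, and
$I-\theta$ is disjoint from $I$.

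Let $\HH_k\subset\HH$ be the preimage of $\C\setminus f^{-k}(\overline Z)$. The map
$f^k$ lifts to a conformal isomorphism $F_k\colon\HH_k\to\HH$. An open interval
$I$ free of critical points of $f^k$ is a free boundary arc of $\HH_k$, and $F_k$
maps it onto a lift of $I+k\theta$.

For an arc $J=[a,b]\subset\R$, the \emph{strip coordinate}
$x+iy=\log\frac{z-a}{b-z}$ maps $\HH$ onto $\{0<y<\pi\}$, with $J$ corresponding
to $y=0$. The \emph{cap}, the \emph{lens} $L_J$, and the \emph{side} over $J$ are
the closures of $\{y\le\pi/2\}$, $\{y\le\pi/4\}$, and $\{y=\pi/4\}$. Caps are
half-disks, lenses increase with $J$, and sides have slope at most $1$.

\subsection{Polygons}
Fix a deep level $n$. Write $\ell=\ell_n$ and $q=q_{n+1}$, and omit the index $n$.
For $1\le i\le6$, the \emph{vertices} $c_0,\dots,c_{iq}$ cut $\partial Z$ into
\emph{edges} of length less than $2\ell$. An arc of length $r\ell$ meets at most
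$C(r+1)$ edges. The sides over the edges form a Jordan curve $\Gamma^i$, which
bounds a closed disk $D^i\supset\overline Z$. Note that
$D^1\supset D^2\supset\cdots$. For an arc $I$, let $\Gamma^i(I)$ be the union of
the sides over the edges contained in $I$. Put
\[
w^i(x,r,R)=\W\big(\Gamma^i(B(x,r)),\,\Gamma^i(Y(x,R))\big).
\]
Subadditivity gives, for $r\ge1$,
\begin{equation}\label{union}
w^i(x,r,R+r)\le Cr\sup_{x'}w^i(x',1,R).
\end{equation}

For $0\le k\le q$, the interior of $D^1$ contains no critical value of $f^k$. Let
$f^{-k}$ be the branch on $D^1$ that preserves $Z$. On the lens over an edge $J$
it lifts to a branch of $F_k^{-1}\colon\HH\to\HH$, which takes $J$ onto
$J-k\theta$. By the maximum principle for harmonic measure,
$f^{-k}(L_J)\subset L_{J-k\theta}$. Consequently,
\begin{equation}\label{nest}
f^{-k}(D^{i+1})\subset D^i,\quad\text{and $f^{-k}(\Gamma^{i+1})$ contains all
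vertices of $\Gamma^i$.}
\end{equation}
The next lemma brings a pulled back polygon to standard shape.

\begin{sml}\label{smooth}
Let $u$ be a continuous function of finite Dirichlet energy on the sphere. Suppose
that for each $J$ in some set of edges of $\Gamma^i$, the function $u$ is constant
on an arc $\gamma_J\subset L_J$ that joins the endpoints of $J$ and meets $J$ in a
finite set. Then $u$ can be changed in the caps over these edges, at most doubling
its energy, so that it takes the same constant value on all of $L_J$ on and above
$\gamma_J$.
\end{sml}
\begin{proof}
The caps have disjoint interiors, so consider one of them in its strip coordinate.
Let $c$ be the constant. Let $v$ equal $u$ above $\gamma_J$ and $c$ below it. Keep
$u$ below $\gamma_J$, put $c$ between $\gamma_J$ and the line $y=\pi/4$, and put
$v(x,2y-\pi/2)$ for $\pi/4\le y\le\pi/2$. The pieces match, and the last one has
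at most twice the energy of $v$ in the cap.
\end{proof}

By (W1), smoothing gives $w^i\le2w^j$ for $i\le j$, and also
\begin{equation}\label{pullsm}
w^i(x-k\theta,r,R)\le
2\,\W\big(f^{-k}\Gamma^{i+1}(B(x,r)),\,f^{-k}\Gamma^{i+1}(Y(x,R))\big).
\end{equation}

\begin{pbl}\label{pull}
Let $r<R'\le R$, $(2R+4)\ell<\ell_0$, and $0\le k\le q$. Let $X=\Gamma^i(I)$ with
$I\subset B(x,r)$. Put
\[
W_R=\W\big(X,\Gamma^j(Y(x,R))\big),\qquad
W^*=\W\big(f^{-k}X,f^{-k}\Gamma^j(Y(x,R))\big).
\]
Then:
\begin{enumerate}
\item[(a)] $W^*\le C_R(W_R+1)$;
\item[(b)] $W^*\le\kappa^{-1}W_{R'}+C_{R'}\kappa W_R+C_{\kappa,R}$ for every
$\kappa\ge1$.
\end{enumerate}
\end{pbl}
\begin{proof}
By \eqref{23}, the arc $\Gamma^j(Y(x,R))$ lies over an interval of external length
at least $1/3$. Attach to it, above the middle of that interval, the vertical ray
to $\infty$. A curve from this ray to $X$ that misses $\Gamma^j(Y(x,R))$ must reach
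a point of height at most $1/2$ over the complementary interval. So it has
Euclidean length at least $1/6$ in the part of $\HH/\Z$ of height at most $1$.
Hence adding the ray increases $W_R$ by at most $36$. The same holds for $W_{R'}$.

With the ray added, the two target sets have nested simply connected complements
in $\C$. Shrink these slightly and thicken $X$. We obtain Jordan disks
$X\subset B\Subset B'\Subset V$ with $\W(V\setminus B)\le W_R+37$ and
$\W(B'\setminus B)\le W_{R'}+37$.

Let $\Lambda\subset\Lambda'\subset U$ be the components of their preimages under
$f^k$ that contain $f^{-k}X$. Then $W^*\le\W(U\setminus\Lambda)$. The critical
values $c_1,\dots,c_k$ are $\ell$-separated vertices of $\Gamma^j$. So at most
$2R+5$ of them lie in $V$, and at most $2R'+5$ lie in $B'$. Therefore
$\deg(U\to V)\le2^{2R+5}$ and $\deg(\Lambda'\to B')\le2^{2R'+5}$. Pulling back a
test function gives (a), and the Covering Lemma~\ref{cov} gives (b).
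\end{proof}

\subsection{The degeneration of $f$}
Define
\[
M=\sup\{w^5_n(x,1,100):\ n\text{ deep},\ x\in\partial Z\}.
\]
This number is \emph{finite}. Since $Z$ is a quasidisk, the external coordinate
extends quasiconformally across $\partial Z$, and it is a quasisymmetric function
of the linearizing coordinate. In the external coordinate, the diameter of
$\Gamma^5(B(x,1))$ is therefore at most $C_\theta$ times its distance to
$\Gamma^5(Y(x,100))$.

We also measure degeneration outside $Z$. For any level $n\ge0$, let $b_n(N)$ be
the supremum, over intervals $A\subset\R$ with $|A|\le\ell_n$, of the width of the
curves in $\HH$ joining $A$ to the points at distance at least $N\ell_n$ from $A$.
If $n$ is deep and $(2R+4)\ell<\ell_0$, then
\begin{equation}\label{b}
b(R+4)\le C\big(1+\sup_x w^i(x,1,R)\big).
\end{equation}
Indeed, let $J$ be an edge with midpoint $x$, and let $w=w^i(x,1,R)$. An outer
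curve from $J$ to the arc under $\Gamma^i(Y(x,R))$ meets both the side over $J$ and
$\Gamma^i(Y(x,R))$. By \eqref{23} and the lower bound in (W4), both components of
$B(x,R+2)\setminus J$ have external length at least $e^{-\pi w}\|J\|/3$. Now apply
the upper bound in (W4) in $\HH$, and cover $A$ by boundedly many edges.

Put $L=110$. Using vertices of $\Gamma^1$, cut $\partial Z$ into consecutive
\emph{tiles} $I_j$ with $L\ell\le|I_j|\le3L\ell$. Let $x_j$ be the midpoint of
$I_j$. By \eqref{union}, \eqref{b} and (W4),
\begin{gather}
\W\big(\Gamma^5(I_j),\Gamma^5(Y(x_j,3L))\big)\le CM,\label{tile}\\
b(104)\le C(M+1),\qquad
\big|\log\|I_j\|-\log\|I_{j+1}\|\big|\le C(M+1).\label{lip}
\end{gather}

\section{Cuts}\label{s:cuts}

In this section we separate a stretch of the polygon from the rest using six short
arcs, up to a controlled width. Nothing is assumed about the inner geometry of the
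polygon. We find one good rectangle in it and let the dynamics move that rectangle
into place.

\begin{lem}\label{pig}
In a cyclic sequence of more than $3\Delta$ numbers $t_j$ there are indices $a,b$
such that $\Delta<b-a<3\Delta$ and $t_j\le\min(t_a,t_b)$ for $a<j<b$.
\end{lem}
\begin{proof}
Choose $\Delta$ consecutive terms whose maximum $t$ is least. Let $t_a$ and $t_b$
be the nearest terms on either side of this block that are at least $t$. They lie
in the two adjacent blocks of length $\Delta$.
\end{proof}

A \emph{post of type $i$} is either an arc $\Gamma^i(I_j)$, with \emph{center}
$x_j$, or an arc $f^{-k}\Gamma^{i+1}(I_j)$ with $0\le k<q$, with center
$x_j-k\theta$.

\begin{cutl}\label{cut}
Let $i\le4$, $\Delta\ge100$, and $L\Delta\ell\le1/100$. There is
$s\in[L\Delta\ell,9L\Delta\ell]$ with the following property. Let
$2\le b-a\le\Delta/4$. Let $G$ be the union of the tiles $I_j$ with $a<j<b$, and
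let $G'$ be the union of the tiles outside $I_a\cup G\cup I_b$. Then there are six
posts of type $i$, each centered within $\ell$ of one of the points
\[
x_a,\quad x_b,\quad x_a+s,\quad x_b-s,
\]
such that the curves joining $\Gamma^i(G)$ to $\Gamma^i(G')$ and missing these
posts have width at most
\[
C\log\Big(2+\frac{\|G\|}{\min(\|I_a\|,\|I_b\|)}\Big)+C\log\Delta .
\]
\end{cutl}
\begin{proof}
Apply Lemma~\ref{pig} to the harmonic measures of the arcs $\Gamma^{i+1}(I_j)$ in
$D^{i+1}$, seen from $0$. We get tiles $I_\alpha,I_\beta$ with
$\Delta<\beta-\alpha<3\Delta$. View $D^{i+1}$ as a rectangle $\mathcal R$ whose
vertical leaves join $\Gamma^{i+1}(I_\alpha)$ to $\Gamma^{i+1}(I_\beta)$. By (W4),
$1/\W(\mathcal R)\le C\log\Delta$. Put $s=x_\beta-x_\alpha$.

Choose $k_1,k_2<q$ such that $x_\alpha-k_1\theta$ is within $\ell$ of $x_a$ and
$x_\beta-k_2\theta$ is within $\ell$ of $x_b$. By \eqref{nest}, the rectangles
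$\mathcal R_t=f^{-k_t}\mathcal R$ lie in $D^i$. The six posts are $\Gamma^i(I_a)$,
$\Gamma^i(I_b)$, and the four horizontal sides of $\mathcal R_1$ and
$\mathcal R_2$.

The horizontal sides of $\mathcal R_1$ contain vertices $v_1\in I_a$ and $v_1'$ of
$\Gamma^1$. Those of $\mathcal R_2$ contain vertices $v_2'$ and $v_2\in I_b$. Since
$s$ exceeds $x_b-x_a$ by at least $25L\ell$, their cyclic order is
$v_2',v_1,v_2,v_1'$. Take any leaf of $\mathcal R_1$ and any leaf of
$\mathcal R_2$, each together with its two posts. These two continua join linked
pairs of points of $\partial D^i$, so they intersect. Their union thus joins $v_1$
to $v_2$ in $D^i$.

A curve as in the statement has a subcurve from $\Gamma^i(G)$ to $\Gamma^i(G')$
lying entirely inside or entirely outside $\Gamma^i$. An inner subcurve meets the
union above for every choice of leaves. Since it misses the posts, it meets all
leaves of $\mathcal R_1$ or all leaves of $\mathcal R_2$. By (W3), such subcurves
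have width at most $C\log\Delta$.

In $\HH/\Z$, the exterior of $\Gamma^i$ is the region above a $1$-Lipschitz graph.
A vertical shear maps it onto $\HH/\Z$ with bounded dilatation. So (W4) bounds the
width of the outer subcurves by the first term.
\end{proof}

Posts that come from different pullbacks lie on different curves. The next lemma
shows that they are nevertheless separated from each other.

\begin{lem}\label{sep}
To each post $p$ of type $3$ one can assign a set $E_p$ with
$\W(p,E_p)\le C(M+1)$ so that the following holds. If the centers of $p$ and $p'$
are at least $9L\ell$ apart, then $p'\subset E_p$ or $p\subset E_{p'}$.
\end{lem}
\begin{proof}
For $p=\Gamma^3(I_j)$, take $E_p=\Gamma^3(Y(x_j,3L))$. The estimate follows from
\eqref{tile} by smoothing.

For $p=f^{-k}\Gamma^4(I_j)$, let $E_p$ be the closed region between
$f^{-k}\Gamma^5$ and $\Gamma^3$ over the edges of $\Gamma^3$ contained in
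$Y(x_j-k\theta,3L)$. To estimate $\W(p,E_p)$, start from \eqref{tile} and smooth
the first arc to $\Gamma^4(I_j)$. Then apply Lemma~\ref{pull}(a) with $R=3L$.
Finally, smooth over the edges that define $E_p$.

This $E_p$ contains every distant post lying on $\Gamma^3$. It also contains every
distant post $p'\subset f^{-k'}\Gamma^4$ with $k'\le k$. Indeed, $p'\subset D^3$,
and $p'$ misses the interior of $f^{-k}D^5$ because
$f^{-k}D^5\subset f^{-k'}D^4$ by \eqref{nest}. Every pair of distant posts is
covered by one of these cases.
\end{proof}

\part{Covering and Calibration}

\section{Long range widths}\label{s:far}

\begin{fart}\label{far}
For every $\eps>0$ there is $\lambda=\lambda(\eps)\ge1$ such that the following
holds on every level with $\lambda\ell\le\delta\ell_0$.
\begin{enumerate}
\item $w^2(x,1,\lambda)\le\eps M+\lambda$ for all $x$.
\item $\W\big(p,\Gamma^1(Y(x,\lambda))\big)\le\eps M+\lambda$ for every post $p$ of
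type $1$ with center $x$.
\end{enumerate}
\end{fart}

Both statements become weaker as $\lambda$ grows. We first find one place that is
surrounded by many cuts, and then spread the resulting estimate.

\begin{lem}\label{nested}
For every $K$ there is $\Delta\ge100$ such that every periodic $1$-Lipschitz
function $h\colon\Z\to\R$ admits indices $a_K<\dots<a_1<b_1<\dots<b_K$, at least
$10$ apart, with $b_K-a_K\le\Delta/4$ and
\[
h(j)<\min\big(h(a_t),h(b_t)\big)+K^{-2}\qquad\text{for }a_t<j<b_t,\ 1\le t\le K.
\]
\end{lem}
\begin{proof}
Otherwise take counterexamples with $\Delta\to\infty$, normalized by
$\min h=h(0)=0$, and pass to a pointwise limit $h\ge0$. It suffices to find such
indices for the limit, with no bound on $b_K-a_K$.

If $h$ is unbounded in both directions, let $a_t$ and $b_t$ be the first points on
either side of $0$ where $h\ge11t$. Otherwise $h$ has a finite upper limit $H$ in
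one direction. Far enough in that direction we have $h<H+K^{-2}/2$, and there we
choose $2K$ widely spaced points with $h>H-K^{-2}/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{far}]
Fix $K\ge2$. By \eqref{lip}, Lemma~\ref{nested} applies to
$h(j)=\log\|I_j\|/(C(M+1))$. We will take $\lambda>L\Delta$, so the Cut Lemma is
available. Apply it with $i=3$ to the $K$ pairs $(a_t,b_t)$. Let $x^*$ be the
midpoint of a tile between $I_{a_1}$ and $I_{b_1}$.

Consider the curves joining $\Gamma^3(B(x^*,2))$ to $\Gamma^3(Y(x^*,L\Delta))$.
Those that miss all six posts of some cut have total width at most
\[
K\big(C(M+1)K^{-2}+C\log\Delta\big).
\]
Each remaining curve meets a post from each of the $K$ cuts. Posts from different
cuts have centers at least $9L\ell$ apart. For each of the $6K$ posts $p$, take an
admissible metric of area at most $C(M+1)$ for the curves joining $p$ to $E_p$. Let
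$\rho$ be the maximum of these metrics. Its area is at most $CK(M+1)$. By
Lemma~\ref{sep}, each remaining curve has $\rho$-length at least $K-1$. Altogether,
\[
w^3(x^*,2,L\Delta)\le C(M+1)/K+C_K .
\]
We also have $w^3(x^*,2,102)\le CM$ by \eqref{union} and smoothing.

Given $x$, choose $k<q$ with $x^*-k\theta$ within $\ell$ of $x$. Apply
Lemma~\ref{pull}(b) with $R'=102$, $R=L\Delta$ and $\kappa=\sqrt K$, and then
\eqref{pullsm}. This gives
\[
w^2(x,1,L\Delta+1)\le CM/\sqrt K+C_K ,
\]
which proves (1).

For (2), use (1) with a small $\eps'$ and the corresponding $\lambda'\ge L$. By
\eqref{union}, the width between $\Gamma^2(I_j)$ and $\Gamma^2(Y(x_j,R))$ is at
most $C(\eps'M+\lambda')$ for $R=\lambda'+2L$. It is at most $CM$ for $R=3L$.
Lemma~\ref{pull}(b) with $\kappa=1/\sqrt{\eps'}$, followed by smoothing, bounds
the width in (2) by $C\sqrt{\eps'}M+C_{\eps'}$. For $p=\Gamma^1(I_j)$, take $k=0$
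and smooth both arcs.
\end{proof}

\section{The Calibration Lemma}\label{s:cal}

Let $m\ge0$. The critical points $c_0,\dots,c_{1-q_m}$ of $f^{q_m}$ cut
$\partial Z$ into \emph{$m$-gaps}. Their lengths lie between $\ell_{m-1}$ and
$\ell_{m-1}+\ell_m$. For a gap $T$, let $T(N)$ be the set of its points at distance
at least $N\ell_m$ from its ends. Let $g_T(N)$ be the width of the curves in $\HH$
joining $T(N)$ to $\R\setminus T$, and put $g_m(N)=\max_Tg_T(N)$.

\begin{call}\label{cal}
For all $m\ge0$ and $N\ge110$,
\[
g_m(N)^2\le C\big(1+b_m(108)\big)\big(1+b_m(N-2)\big).
\]
\end{call}

The point is that the number of level $m$ intervals in a gap does not enter. The
family leaving a gap is almost invariant under $f^{q_m}$. On the other hand, a
curve joining adjacent gaps is normally cut in two by $f^{-q_m}(\overline Z)$. The
series law then forces the family to be narrow.

\begin{proof}
Write $q=q_m$ and $\ell=\ell_m$, and omit the index $m$. We may assume
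$\ell_{m-1}\ge10\ell$, since otherwise every $T(N)$ is empty.

For $0\le k\le q$, the endpoints of $T+k\theta$ are within $\ell$ of those of a gap
$T'$. As $k$ runs from $0$ to $q-1$, the gap $T'$ runs through all gaps, and $T'=T$
for $k=q$. Consider the curves in $\HH_k$ from $T(N)$ to
$\partial\HH_k\setminus T$. Their images under $F_k$ join $T(N)+k\theta$ to the
complement of $T+k\theta$. Such an image either joins $T'(N)$ to $\R\setminus T'$,
or has an end in one of four intervals of length at most $\ell$. Its two ends are
always at least $(N-2)\ell$ apart. Hence these curves have width at most
\begin{equation}\label{push}
g_{T'}(N)+4b(N-2).
\end{equation}
They are overflowed by the family defining $g_T(N)$. It follows that
$g(N)\le g_T(N)+4b(N-2)$ for \emph{every} gap $T$. Put
\[
X=g(N)+4b(N-2),\qquad Y=2\big(g(110)+4b(108)\big).
\]

Now let $T$ be a gap with the least $\|T\|$, and let $T_\pm\subset\R$ be its
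neighbors. We split the curves from $T(N)$ to $\R\setminus T$ into four families.
\begin{itemize}
\item Curves ending outside $T_-\cup T_+$ have width at most $C$, by (W4).
\item Curves ending in $T_\pm\setminus T_\pm(110)$ have width at most $440\,b(N)$.
\item Curves ending in $T_\pm(110)$ and staying in $\HH_q$ have width at most $C$.
Indeed, another piece of $f^{-q}(\overline Z)$ is attached at each endpoint of $T$.
So $F_q(T)$ and $F_q(T_\pm)$ are separated by an interval of positive integer
length, while $F_q(T)$ has length at most $1$.
\item Every other curve ends in $T_\pm(110)$ and leaves $\HH_q$. Its initial and
final segments in $\HH_q$ are disjoint. By \eqref{push} with $k=q$, they belong to
families of width at most $X$ and $Y$. By (W2), these curves have width at most
$XY/(X+Y)$.
\end{itemize}
Thus $X-8b(N-2)\le g_T(N)\le C+440\,b(N)+XY/(X+Y)$, which gives
\[
\frac{X^2}{X+Y}\le C\big(1+b(N-2)\big).
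\]
For $N=110$ we have $Y=2X$, so $Y\le C(1+b(108))$. In general $X\le Y/2$, and the
lemma follows.
\end{proof}

\part{Conclusions}

\section{Proof of the main result}\label{s:main}

\begin{thm}\label{Mbd}
The number $M$ is bounded by an absolute constant.
\end{thm}
\begin{proof}
Since $M<\infty$, it suffices to show that $w_n^5(x,1,100)\le M/2+C$ for every
deep level $n$ and every $x$. We will choose absolute constants
$1000\le\Lambda\le\Lambda'$. Let $m$ be the first level with
$\ell_m\le\ell_n/\Lambda$. Then $q_{m+1}\ge6q_{n+1}$, so all vertices of
$\Gamma_n^6$ are vertices of $\Gamma_m^1$.

\smallskip\noindent\textbf{Case 1: $\ell_m\ge\ell_n/\Lambda'$.}
Let $\eps>0$, and assume $\Lambda\ge\lambda=\lambda(\eps)$. Put
$\Delta_0=\lceil10\ell_n/(L\ell_m)\rceil$. Apply Lemma~\ref{pig}, with $\Delta_0$,
to the external lengths of the level $m$ tiles. We obtain tiles $I_a,I_b$, with an
arc $G$ between them, such that
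\[
|G|\ge10\ell_n,\qquad|I_a\cup G\cup I_b|\le100\ell_n,\qquad
\|G\|\le3\Delta_0\min(\|I_a\|,\|I_b\|).
\]
Let $x^*$ be the midpoint of $G$. Then $B_n(x^*,2)\subset G$ and
$Y_n(x^*,60)\subset G'$.

Apply the Cut Lemma on level $m$, with $i=1$ and $\Delta=12\Delta_0$. The centers
of the six posts are at distance at least $\ell_n\ge\lambda\ell_m$ from
$B_n(x^*,2)$. By Theorem~\ref{far}(2), the curves from $\Gamma_m^1(B_n(x^*,2))$
that meet a post have width at most $6(\eps M+\lambda)$. Hence
\[
\W\big(\Gamma^1_m(B_n(x^*,2)),\Gamma^1_m(Y_n(x^*,60))\big)
\le6(\eps M+\lambda)+C\log\Lambda'.
\]
By smoothing, $w_n^6(x^*,2,60)$ is at most twice this. Choose $k<q_{n+1}$ with
$x^*-k\theta$ within $\ell_n$ of $x$. Lemma~\ref{pull}(a) on level $n$ and
\eqref{pullsm} give
\[
w^5_n(x,1,61)\le C_0(\eps M+\lambda+\log\Lambda'),
\]
where $C_0$ does not depend on $\eps$, $\Lambda$ or $\Lambda'$. We now fix
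$\eps=1/(2C_0)$ and $\Lambda=\max(\lambda,1000)$.

\smallskip\noindent\textbf{Case 2: $\ell_m<\ell_n/\Lambda'$.}
Let $0<\eps_1,\eps_2<1$, and put $N=\lambda(\eps_1)+110$. Assume
$\Lambda'\ge\max(N,\lambda(\eps_2))$. By \eqref{b}, \eqref{lip},
Theorem~\ref{far}(1), and the Calibration Lemma,
\begin{equation}\label{gsmall}
g_m(N)+b_m(N-7)\le C\sqrt{\eps_1}\,M+C_{\eps_1}.
\end{equation}
Since $\ell_{m-1}>\ell_n/\Lambda$, the arc $B_n(x,1)$ meets at most $2\Lambda+2$ of
the $m$-gaps $T$. Call an edge of $\Gamma_m^2$ in $B_n(x,1)$ \emph{exposed} if it
is not contained in any $T(N)$. There are at most $C\Lambda N$ exposed edges. By
Theorem~\ref{far}(1), each has a test function of energy at most
$\eps_2M+C_{\eps_2}$ that equals $1$ on its side and $0$ on
$\Gamma_m^2(Y_n(x,100))$.

Next we bridge each $T(N)$ that meets an edge $J\subset B_n(x,1)$ of $\Gamma_n^5$.
Let $S$ be the union of the edges of $\Gamma_m^2$ contained in $T(5)$, so that
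$T(7)\subset S$. Since $q_{n+1}\le q_m$, every vertex of $\Gamma_n^5$ is within
$5\ell_m$ of an endpoint of a gap. Hence $S\subset J$. In the strip coordinate of
$S$, the arc $T(N)$ is an interval $[t_1,t_2]$. The vertical segments over it join
$T(N)$ to $\R\setminus S$, so
\[
(t_2-t_1)/\pi\le g_m(N)+14\,b_m(N-7).
\]
At most $CN$ edges, all exposed, cover $[t_1-1,t_1]$. One of them covers a
subinterval of length at least $1/(CN)$. Over the middle of that subinterval, a
vertical segment of hyperbolic length at most $C\log N$ joins the side over this
edge to the line $y=\pi/4$. Do the same in $[t_2,t_2+1]$, and connect the two
segments along $y=\pi/4$.

The resulting \emph{bridge} lies in $L_S\subset L_J$. By \eqref{gsmall}, its
hyperbolic length is at most $C\sqrt{\eps_1}M+C_{\eps_1}$. Let $d$ denote
hyperbolic distance to the bridge. The function $\max(0,1-2d)$ is supported in the
cap over $S$, because the lines $y=\pi/4$ and $y=\pi/2$ are more than $1/2$ apart.
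Its energy is at most $C\sqrt{\eps_1}M+C_{\eps_1}$.

Let $u$ be the maximum of all these functions. It vanishes on
$\Gamma_m^2(Y_n(x,100))$. For each edge $J\subset B_n(x,1)$ of $\Gamma_n^5$, it
equals $1$ on an arc in $L_J$ that joins the endpoints of $J$ and is made of pieces
of exposed sides and bridges. The Smoothing Lemma gives
\[
w_n^5(x,1,100)\le C\Lambda\big(\sqrt{\eps_1}+N\eps_2\big)M+C_{\eps_1,\eps_2,\Lambda}.
\]
Choose first $\eps_1$ and then $\eps_2$ so that the coefficient of $M$ is at most
$1/2$. Finally, fix $\Lambda'$.
\end{proof}

It remains to pass from polygons to arbitrary combinatorial intervals. Put
$e_m(x)=\|B_m(x,110)\|$, measured on $\R$. We write $\asymp$ for comparability up
to an absolute constant.

\begin{lem}\label{gaps}
Suppose $b_m(104)\le C$. Then $e_m(x)\asymp e_m(x')$ whenever
$|x-x'|\le1000\ell_m$. For every $m$-gap $T=[v,v']$ we have $e_m(v)\asymp e_m(v')$
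and $\|T\|\le Ce_m(v)$.
\end{lem}
\begin{proof}
By (W4), adjacent arcs of length $220\ell_m$ have comparable external lengths. This
gives the first claim, and also the second one when $|T|\le1000\ell_m$. For longer
$T$, the Calibration Lemma and (W4) give
$\|T(110)\|\le C\min(e_m(v),e_m(v'))$. Conversely, $T(110)$ contains arcs
$B_m(x,110)$ with $x$ at distance $220\ell_m$ from $v$, and likewise from $v'$.
Hence $e_m(v)+e_m(v')\le C\|T(110)\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $I$ have level $n\ge0$, and let $m$ be the first level with
$\ell_m\le\delta\ell_n$. Then $m$ is deep, so Lemma~\ref{gaps} applies by
\eqref{lip} and Theorem~\ref{Mbd}.

Since $\ell_{m-1}>\delta\ell_n$, the arc $3I$ meets boundedly many $m$-gaps. The
numbers $e_m(v)$ at their endpoints are therefore all comparable to one number $e$,
and $\|I\|\le Ce$. Since $\ell_n\ge\ell_{m-1}$, each of $I_\pm$ comes within
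$\ell_m$ of such an endpoint $v$. So it contains an arc $B_m(x,110)$ with
$|x-v|\le300\ell_m$. Thus
\begin{equation}\label{real}
\|I\|\le C\min(\|I_-\|,\|I_+\|),
\end{equation}
and (W4) gives $\W_3^+(I)\le C$.
\end{proof}

\section{Mother Hedgehogs and uniform quasidisks}

We show that the critical value can be reached from $\infty$ through a definite
cone outside $Z$. Taking a square root of the complement of the cone yields the
quasidisk.

\begin{proof}[Proof of Theorem~\ref{qd}]
By \eqref{real}, Lemma~\ref{gaps} holds on all levels. Put $e_m=e_m(c_1)$. Apply
the lemma to a gap with endpoint $c_{1-q_m}$, which is within $\ell_m$ of $c_1$.
With \eqref{real}, this gives $e_0\asymp1$ and $e_m\asymp e_{m-1}$. So every
$y\in(0,1]$ is comparable to $e_m$ for some deep $m$.

Let $\gamma(y)\in\C$ be the point of height $y$ above $c_1$ in the external
coordinate, and let $d(y)=\dist(\gamma(y),Z)$. For deep $m$, put
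$X_m=\Gamma_m^5(B_m(c_1,4))$ and $X'_m=\Gamma^5_m(Y_m(c_1,104))$. By
Theorem~\ref{Mbd} and the proof of Lemma~\ref{pull}, an annulus of definite modulus
in $\C$ surrounds $X_m$ and leaves $X'_m$ outside. By \eqref{real}, each of the two
arcs has a side whose top is at bounded hyperbolic distance from $\gamma(e_m)$. The
Koebe theorem gives
\[
|\gamma(e_m)-c_1|\le C\diam X_m,\qquad
\diam X_m\le C\dist(X_m,X_m')\le Cd(e_m).
\]
For $m'\ge m+12$, the arc $X'_{m'}$ contains the endpoints of $X_m$, while
$c_1\in X_m\cap X_{m'}$. Hence $\diam X_{m'}\le C\diam X_m$. Using the Koebe theorem
for bounded ratios $y/y'$ and for $y\ge1$, we conclude that
\begin{equation}\label{john}
|\gamma(y')-c_1|\le Cd(y)\qquad\text{for all }0<y'\le y.
\end{equation}

It follows that the subarc of $\gamma$ between $\gamma(y')$ and $\gamma(y)$ has
diameter at most $C|\gamma(y)-\gamma(y')|$. Indeed, use the Koebe theorem if
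$|\gamma(y)-\gamma(y')|\le d(y)/100$, and \eqref{john} otherwise. Arcs with this
property are quasiarcs \cite{R}. So there is a quasiconformal map $\Psi$ of $\C$,
with absolutely bounded dilatation, that takes $\gamma$ onto the negative real
axis. Normalize it by $|\Psi(0)|=1$.

We have $|c_1|=1/4$ and $\diam Z\le4$. By \eqref{john} and quasisymmetry,
$\Psi(\overline Z)$ lies in a sector
$\Sigma=\{|z|\le R,\ |\arg z|\le\pi-\eta\}$, with absolute $R$ and $\eta>0$. Write
$\Psi\circ f=\Phi^2$, where $\Phi$ is quasiconformal with the same dilatation. For
one choice of the sign of $\Phi$, the quasidisk
$\widehat Z=\Phi^{-1}(\sqrt\Sigma)$ contains $\overline Z$. The map $f$ is
injective on $\widehat Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mh}]
Approximate $\theta$ by numbers of bounded type. Along a subsequence, the maps
$\Phi$ and $\Psi$ converge, and the closed Siegel disks converge to a continuum
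$H'$. This continuum contains $0$ and $c_0$, and $f_\theta(H')=H'$. It lies in the
closed Jordan disk $\Phi^{-1}(\sqrt\Sigma)$, on which $f_\theta$ is injective.
Filling in the bounded components of $\C\setminus H'$ gives the required set.
\end{proof}

\appendix
\section{Extremal width}

The width of a curve family is the infimum of the areas of the \emph{admissible}
metrics, those in which every curve of the family has length at least $1$. It is
conformally invariant and subadditive. If every curve of one family contains a
curve of another, the first \emph{overflows} the second and has no larger width.
The following facts are standard; see \cite{A}.

\begin{enumerate}
\item[(W1)] For disjoint compact sets, $\W(X,X')$ is the infimum of the Dirichlet
energies of continuous \emph{test functions} equal to $1$ on $X$ and $0$ on $X'$.
\item[(W2)] If every curve of a family contains disjoint subcurves from two
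families of width at most $X$ and $Y$, then the family has width at most
$XY/(X+Y)$. To see this, use the metric $\max(t\rho_1,(1-t)\rho_2)$.
\item[(W3)] The curves that meet every vertical leaf of a conformal rectangle
$\mathcal R$ have width at most $1/\W(\mathcal R)$.
\item[(W4)] Let consecutive arcs $A,G,B,Y$ tile the boundary of $\HH/\Z$, or of
$\HH$ with $\infty\in Y$. Put $\mu=\min(\|A\|,\|B\|)$. The width $w$ of the curves
in the domain joining $G$ to $Y$ satisfies
\[
\frac1\pi\log\frac{\min(\|G\|,\|Y\|)}{\mu}\ \le\ w\ \le\
C\log\Big(2+\frac{\|G\|}{\mu}\Big).
\]
The curves joining $A$ to $B$ have width $1/w$.
\end{enumerate}

For an annulus, $\W$ denotes the reciprocal of the modulus.

\begin{covl}[Kahn--Lyubich \cite{KL}]\label{cov}
Let $F\colon(U,\Lambda',\Lambda)\to(V,B',B)$ be a branched covering between two
nests of Jordan disks, with $D=\deg(U\to V)$ and $d=\deg(\Lambda'\to B')$. For
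every $\kappa\ge1$,
\[
\W(U\setminus\Lambda)\le\max\big\{C_{\kappa,D},\ \kappa^{-1}\W(B'\setminus B),\
2\kappa d^2\,\W(V\setminus B)\big\}.
\]
\end{covl}

\begin{thebibliography}{DLZ}
\bibitem[A]{A} L. Ahlfors, \emph{Conformal invariants}, McGraw-Hill, 1973.
\bibitem[D]{D} A. Douady, \emph{Disques de Siegel et anneaux de Herman},
Ast\'erisque 152--153 (1987), 151--172.
\bibitem[Dr]{Dr} K. Drach, \emph{A hyperbolic area proof of the Kahn--Lyubich
Covering Lemma and its generalization}, arXiv:2611.17326.
\bibitem[DL]{DL} D. Dudko, M. Lyubich, \emph{Uniform a priori bounds for neutral
renormalization}, arXiv:2210.09280.
\bibitem[DLL]{DLL} D. Dudko, Y. Luo, M. Lyubich, \emph{Uniform a priori bounds for
neutral renormalization. Variation II: $\psi^\bullet$-ql Siegel maps},
arXiv:2509.23031.
\bibitem[DLZ]{DLZ} D. Dudko, Y. Luo, R. Zhang, \emph{Multicritical pseudo-Siegel
bounds and the optimality of the Brjuno condition for all neutral polynomials},
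arXiv:2610.37468.
\bibitem[H]{H} M. Herman, \emph{Conjugaison quasi-sym\'etrique des
hom\'eomorphismes analytiques du cercle \`a des rotations}, manuscript.
\bibitem[IS]{IS} H. Inou, M. Shishikura, \emph{The renormalization for parabolic
fixed points and their perturbation}, preprint.
\bibitem[K]{K} J. Kahn, \emph{A priori bounds for some infinitely renormalizable
quadratics: I. Bounded primitive combinatorics}, preprint.
\bibitem[KL]{KL} J. Kahn, M. Lyubich, \emph{The Quasi-Additivity Law in conformal
geometry}, Ann. of Math. 169 (2009), 561--593.
\bibitem[Li]{Li} W. R. Lim, \emph{A priori bounds and degeneration of Herman rings
with bounded type rotation number}, arXiv:2302.07794.
\bibitem[R]{R} S. Rickman, \emph{Characterization of quasiconformal arcs}, Ann.
Acad. Sci. Fenn. Ser. A I 395 (1966).
\bibitem[Su]{Su} D. Sullivan, \emph{Bounds, quadratic differentials, and
renormalization conjectures}, AMS Centennial Publications II, 1992.
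\bibitem[Sw]{Sw} G. \'Swi\k{a}tek, \emph{Rational rotation numbers for maps of the
circle}, Comm. Math. Phys. 119 (1988), 109--128.
\end{thebibliography}
\end{document}
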